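# A short proof of the limit theorem for Jack polynomials in a growing number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okounkov and Olshanski proved that normalized Jack polynomials converge, as the number of variables grows, exactly when their signatures satisfy the Vershik–Kerov conditions, and they computed the limit. We give a short proof of both directions, for all $\theta>0$ and arbitrary signatures. One finite identity, evaluated on the unit circle, settles the case of one variable. The case of several variables follows because one step of the branching rule typically removes too few boxes to change the Vershik–Kerov parameters.

**Contents**

1. Introduction
2. Jack polynomials and a product over columns
3. Asymptotics of the product along Vershik–Kerov sequences
4. Sufficiency of the Vershik–Kerov conditions
5. Necessity of the Vershik–Kerov conditions

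## 1. Introduction

### 1.1. Statement of the main result

Fix $\theta>0$. A *signature* of length $n$ is a vector $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$. We put $|\lambda|=\sum\lambda_i$ and write $(k^n)$ for $(k,\dots,k)$. Let $P_\lambda(z_1,\dots,z_n;\theta)$ be the Jack polynomial whose parameter in Macdonald's notation is $1/\theta$. It is extended from partitions to signatures by the rule $P_{\lambda+(1^n)}=z_1\cdots z_nP_\lambda$. For $k\le n$ set

$$
\Phi_\lambda(z_1,\dots,z_k)=\frac{P_\lambda(z_1,\dots,z_k,1,\dots,1;\theta)}{P_\lambda(1,\dots,1;\theta)}.
$$

In a sequence $\lambda(n)$, the index $n$ is the length of the signature and may run through any infinite set of positive integers. The sequence is *regular* if, for every $k$, the functions $\Phi_{\lambda(n)}(z_1,\dots,z_k)$ converge uniformly on $\mathbb T^k$, where $\mathbb T$ is the unit circle.

The positive parts of $\lambda$ form a Young diagram $\lambda^+$, and the absolute values of its negative parts form a Young diagram $\lambda^-$. Their columns have lengths

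$$
c_j^+=\#\{i:\lambda_i\ge j\},\qquad c_j^-=\#\{i:\lambda_i\le -j\},\qquad j\ge1.
$$

We call $\lambda(n)$ a *Vershik–Kerov (VK) sequence* if the finite limits

$$
\alpha_i^\pm=\lim\frac{\lambda^\pm_i(n)}n,\qquad
\beta_i^\pm=\lim\frac{c_i^\pm(n)}n,\qquad
\delta^\pm=\lim\frac{|\lambda^\pm(n)|}n \tag{1.1}
$$

exist for all $i$. Counting the boxes in the first $m$ rows and columns shows that $\gamma^\pm:=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0$. Also $\beta_1^++\beta_1^-\le1$, because $c_1^++c_1^-\le n$. With these *parameters* we associate the following continuous function on $\mathbb T$, in which the powers take their principal values:

$$
\phi(z)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i\ge1}
\frac{1+\beta_i^+(z-1)}{(1-\alpha_i^+(z-1)/\theta)^\theta}\,
\frac{1+\beta_i^-(z^{-1}-1)}{(1-\alpha_i^-(z^{-1}-1)/\theta)^\theta}. \tag{1.2}
$$

**Theorem 1.1** (Okounkov and Olshanski [OO1, Theorems 1.1 and 5.1]). *The following conditions are equivalent:*

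(i) *$\lambda(n)$ is regular;*

(ii) *the functions $\Phi_{\lambda(n)}(z)$ of one variable converge pointwise on $\mathbb T$ to a function continuous at $z=1$;*

(iii) *$\lambda(n)$ is a VK sequence.*

*When they hold, $\Phi_{\lambda(n)}(z_1,\dots,z_k)\to\phi(z_1)\cdots\phi(z_k)$ uniformly on $\mathbb T^k$ for every $k$.*

The implication (i)$\Rightarrow$(ii) is trivial. The implication (iii)$\Rightarrow$(i), with the formula for the limit, is Theorem 4.1. The implication (ii)$\Rightarrow$(iii) is Theorem 5.1.

### 1.2. The method

The function $\Phi_\lambda(z)$ is the average of $z^k$ over a probability measure $M_\lambda$ on $\mathbb Z$. We replace $z^k$ by a function that is bounded by $1$, tends to $z^k$ as $n\to\infty$, and has an explicit average. This average, $H_\lambda(z)$, is a product over the columns of $\lambda^+$ and $\lambda^-$.

Because the replacement is bounded, tightness of the measures is all that is needed to compare $\Phi_\lambda$ with $H_\lambda$. The limit of $H_\lambda$ is found from a Riemann sum. The modulus of $H_\lambda$ gives the a priori bound needed for necessity.

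For several variables we use no further formula. The branching rule passes from $\lambda$ to a random signature $\mu$ of length $n-1$. A second moment computation shows that $\mu$ typically differs from $\lambda$ by $O(\sqrt n)$ boxes. It therefore has the same parameters, and the limit factorizes by induction.

The only facts about symmetric functions that we quote are the textbook statements in Sections 2.1 and 2.2. None of them concerns large $n$.

### 1.3. Related results

**1.3.1. The original proof.** The case $\theta=1$ is due to Vershik and Kerov [VK]. For general $\theta$, the proof in [OO1] studies all Taylor coefficients at the identity. It relies on shifted Jack polynomials, the binomial formula [OO2], the Knop–Sahi theorem on top degree terms [KS], an estimate from [KOO], and the moment problem. Its necessity part also uses a fourth moment inequality and a growth bound for all shifted symmetric functions. None of these tools is used here.

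We do take from [OO1] the measures $M_\lambda$, the formula for their second moment (which we reprove), and the three-step outline of Section 5. Up to a change of variable, $H_\lambda$ is the generating function $G^*$ of that paper.

**1.3.2. Formulas for one variable.** Proposition 2.1 is a form of known formulas. For $\theta=1$ it is the one-variable case of a Cauchy-type identity of Borodin and Olshanski [BO]. For general $\theta$ it is a counterpart of the hypergeometric formula in [KMS] and of Cuenca's contour integrals [C1, C2]. The idea of deriving such formulas from the symmetry of Macdonald polynomials is taken from Cuenca. Our point is that the identity need not be inverted: on a suitable line its kernel is bounded and already approximates $z^k$.

Formula (2.6) is a finite-$n$ analog of estimates for $|\phi|$ in [BO]. The exponential representation in Section 3 is of the Markov–Krein type studied in [K], and the separation of the first rows and columns there is a standard device of the Vershik–Kerov theory.

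**1.3.3. Other proofs.** The proofs in [BO, P, GP] use determinants and are confined to $\theta=1$. For all $\theta$, Cuenca [C2] proved sufficiency by means of contour integrals and a Pieri integral formula. He obtained convergence in a complex neighborhood of the torus, which we do not consider, but he did not treat necessity.

The continuous analog of the theorem was proved by Assiotis and Najnudel [AN]; see also [BR]. They work with random interlacing arrays, first find the limit law of one entry, and then show that the diagonal entries become independent. Section 4 follows this probabilistic plan in the discrete setting, where Lemma 4.2 reduces it to a few lines.

## 2. Jack polynomials and a product over columns

### 2.1. Branching rule ([St], [M, VI.7 and VI.10])

Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n$. For $n\ge2$ there are numbers $\omega(\mu,\lambda)\ge0$, with sum $1$ over $\mu$, such that

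$$
\Phi_\lambda(z_1,\dots,z_n)=\sum_{\mu\prec\lambda}\omega(\mu,\lambda)\,z_1^{|\lambda|-|\mu|}\,\Phi_\mu(z_2,\dots,z_n). \tag{2.1}
$$

We shall not need their values. Averages over $\mu$ with these weights are denoted by $\langle\,\cdot\,\rangle$.

By (2.1), $\Phi_\lambda$ has nonnegative coefficients. Hence $|\Phi_\lambda|\le1$ on the torus, and

$$
\Phi_\lambda(z)=\sum_{k\in\mathbb Z}M_\lambda(k)z^k
$$

for a finitely supported probability measure $M_\lambda$. In (2.1), set all variables equal to $1$ except $z_1$, or except $z_2$. Since $\Phi_\lambda$ is symmetric, we obtain

$$
|\lambda|-|\mu|\ \text{ has law }M_\lambda,\qquad M_\lambda=\langle M_\mu\rangle. \tag{2.2}
$$

### 2.2. Macdonald polynomials ([M, Chapter VI])

Let $0<q,t<1$ and $(a;q)_\infty=\prod_{m\ge0}(1-aq^m)$. Put $x(\lambda)=(q^{\lambda_1}t^{n-1},q^{\lambda_2}t^{n-2},\dots,q^{\lambda_n})$. The Macdonald polynomials $P_\lambda(x;q,t)$ in $n$ variables are homogeneous, and they extend to signatures by the same rule as the Jack polynomials. We use three of their properties.

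**(A)** [M, VI (6.6)] For partitions $\lambda,\nu$ with at most $n$ parts,

$$
\frac{P_\nu(x(\lambda);q,t)}{P_\nu(x(0);q,t)}=\frac{P_\lambda(x(\nu);q,t)}{P_\lambda(x(0);q,t)}.
$$

**(B)** [M, VI (2.8), (4.9)] There are nonzero multiples $g_r$ of the one-row polynomials $P_{(r)}(x;q,t)$ such that

$$
\sum_{r\ge0}g_r(x)y^r=\prod_{i=1}^n\frac{(tx_iy;q)_\infty}{(x_iy;q)_\infty}.
$$

**(C)** [M, VI.10] As $q\to1$, the polynomial $P_\lambda(x;q,q^\theta)$ tends to $P_\lambda(x;\theta)$ coefficientwise.

### 2.3. The basic identity

For $z\in\mathbb T_0:=\mathbb T\setminus\{1,-1\}$ put

$$
w=\frac1{1-z},\qquad u_j=\theta nw+j-\tfrac12 .
$$

Then $w$ runs through the non-real points of the line $\operatorname{Re}w=\frac12$, and $\bar w=1-w=1/(1-\bar z)$. For a signature $\lambda$ of length $n$ define the finite product

$$
H_\lambda(z)=\prod_{j\ge1}\Bigl(1-\frac{\theta c_j^+}{u_j}\Bigr)\Bigl(1-\frac{\theta c_j^-}{\bar u_j}\Bigr). \tag{2.3}
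$$

**Proposition 2.1.** *For every signature $\lambda$ of length $n$ and every $z\in\mathbb T_0$,*

$$
H_\lambda(z)=\sum_kM_\lambda(k)\,H_{(k^n)}(z). \tag{2.4}
$$

*Proof.* Expand

$$
\frac{P_\lambda(\zeta t^{n-1},t^{n-2},\dots,1;q,t)}{P_\lambda(x(0);q,t)}=\sum_ka_k\zeta^k .
$$

For a partition $\lambda$, property (A) with $\nu=(r)$ and homogeneity give

$$
g_r(x(\lambda))=\sum_ka_kq^{kr}g_r(x(0))=\sum_ka_k\,g_r(x(k^n)).
$$

Adding $(1^n)$ to $\lambda$ multiplies each side by $q^r$, so this holds for all signatures. Let $G_\lambda(y)$ be the product in (B) at $x=x(\lambda)$. Multiplying by $y^r$ and summing over $r$, we get

$$
\frac{G_\lambda(y)}{G_0(y)}=\sum_ka_k\frac{G_{(k^n)}(y)}{G_0(y)}. \tag{2.5}
$$

Raising $\lambda_i$ from $m$ to $m+1$ multiplies $G_\lambda$ by $(1-yq^mt^{n-i})/(1-yq^mt^{n-i+1})$. These factors telescope along each column, so

$$
\frac{G_\lambda(y)}{G_0(y)}=\prod_{j\ge1}\frac{1-yq^{j-1}t^{n-c_j^+}}{1-yq^{j-1}t^n}\cdot\frac{1-yq^{-j}t^{c_j^-}}{1-yq^{-j}}.
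$$

Thus (2.5) is an identity of rational functions of $y$. For $t=q^\theta$ and $y=q^{1/2-\theta n\bar w}$, the $j$th term of the last product is

$$
\frac{1-q^{u_j-\theta c_j^+}}{1-q^{u_j}}\cdot\frac{1-q^{-\bar u_j+\theta c_j^-}}{1-q^{-\bar u_j}}.
$$

As $q\to1$, it tends to the $j$th term of (2.3), while $a_k\to M_\lambda(k)$ by (C). So (2.5) becomes (2.4). $\square$

Since $2\operatorname{Re}u_j=\theta n+2j-1$, the factors of (2.3) satisfy

$$
\Bigl|1-\frac{\theta c_j^\pm}{u_j}\Bigr|^2=1-\frac{\theta e_j^\pm}{|u_j|^2},
\qquad
e_j^\pm:=c_j^\pm\bigl(2j-1+\theta(n-c_j^\pm)\bigr)\ge0. \tag{2.6}
$$

The same holds with $\bar u_j$ in place of $u_j$. In particular, $|H_\lambda(z)|\le1$.

**Corollary 2.2.** *If the measures $M_{\lambda(n)}$ are tight, then the functions $\Phi_{\lambda(n)}(z)$ are equicontinuous on $\mathbb T$, and $\Phi_{\lambda(n)}(z)-H_{\lambda(n)}(z)\to0$ for each $z\in\mathbb T_0$.*

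*Proof.* The first claim follows from $|\Phi_\lambda(z)-\Phi_\lambda(z')|\le K|z-z'|+2M_\lambda\{|k|>K\}$, valid for every $K>0$.

For fixed $j$ we have $1-\theta n/u_j\to1-1/w=z$ as $n\to\infty$. Hence $H_{(k^n)}(z)\to z^k$ for each fixed $k\in\mathbb Z$. By (2.4),

$$
\Phi_\lambda(z)-H_\lambda(z)=\sum_kM_\lambda(k)\bigl(z^k-H_{(k^n)}(z)\bigr).
$$

Each bracket is bounded by $2$ and tends to $0$, so tightness gives the second claim. $\square$

### 2.4. The first two moments

Let $m_1(\lambda)$ and $m_2(\lambda)$ be the first and second moments of $M_\lambda$, and set

$$
E(\lambda)=\sum_{j\ge1}(e_j^++e_j^-).
$$

**Lemma 2.3.** *We have*

$$
|\lambda|=n\,m_1(\lambda),\qquad E(\lambda)+\theta|\lambda|^2=n(1+\theta n)\,m_2(\lambda). \tag{2.7}
$$

*In particular, the variance of $M_\lambda$ is at most $E(\lambda)/(\theta n^2)$.*

*Proof.* Keep $\lambda$ fixed, put $w=\frac12+\mathrm is$, and let $s\to\infty$. By (2.3) and (2.6),

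$$
1-H_\lambda=\frac{|\lambda|+o(1)}{\mathrm ins},\qquad 1-|H_\lambda|^2=\frac{E(\lambda)+o(1)}{\theta n^2s^2}.
$$

Therefore

$$
2\operatorname{Re}(1-H_\lambda)=1-|H_\lambda|^2+|1-H_\lambda|^2=\frac{E(\lambda)+\theta|\lambda|^2+o(1)}{\theta n^2s^2}.
$$

By (2.4), each of the quantities $|\lambda|$ and $E(\lambda)+\theta|\lambda|^2$ is then the $M_\lambda$-average of its values at the signatures $(k^n)$. These values are $nk$ and $nk^2+\theta n^2k^2$, which proves (2.7). The variance bound follows from $\theta n^2m_2\le E+\theta n^2m_1^2$. $\square$

## 3. Asymptotics of the product along Vershik–Kerov sequences

This section contains two elementary statements, neither of which involves Jack polynomials.

**Theorem 3.1.** *If $\lambda(n)$ is a VK sequence, then $H_{\lambda(n)}(z)\to\phi(z)$ for every $z\in\mathbb T_0$.*

**Proposition 3.2.** *Two VK sequences with the same function $\phi$ have the same parameters.*

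For the proofs, encode the parameters by two finite, compactly supported measures on $\mathbb R$:

$$
\sigma^\pm=\gamma^\pm\Delta_0+\sum_i\Bigl(\theta\,\mathbf 1_{(-\alpha_i^\pm/\theta,\,0)}+\mathbf 1_{(0,\,\beta_i^\pm)}\Bigr)dx,
$$

where $\Delta_0$ is the unit mass at $0$. We have $z-1=-1/w$, $z^{-1}-1=-1/\bar w$, and

$$
\exp\int_a^b\frac{dx}{x-w}=\frac{b-w}{a-w}. \tag{3.1}
$$

So, factor by factor, (1.2) can be rewritten as

$$
\phi(z)=\exp\Bigl(\int\frac{\sigma^+(dx)}{x-w}+\int\frac{\sigma^-(dx)}{x-\bar w}\Bigr),\qquad z\in\mathbb T_0. \tag{3.2}
$$

*Proof of Theorem 3.1.* We treat the factors coming from $\nu=\lambda^+(n)$ and drop the superscript $+$. The factors coming from $\lambda^-(n)$ are treated in the same way, with $\bar w$ in place of $w$.

The function $f(x)=1/(x-w)$ is bounded and Lipschitz on $\mathbb R$. By (3.1),

$$
1-\frac{\theta c_j}{u_j}=\exp\int_0^{c_j/n}f\Bigl(y-\frac{j-1/2}{\theta n}\Bigr)dy.
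$$

Cut each integral into pieces of length $1/n$. Since $|\nu|=O(n)$, this gives

$$
\prod_j\Bigl(1-\frac{\theta c_j}{u_j}\Bigr)=e^{S_n+O(1/n)},\qquad
S_n=\frac1n\sum_{(i,j)\in\nu}f\Bigl(\frac in-\frac j{\theta n}\Bigr).
$$

It remains to show that $S_n\to\int f\,d\sigma$. Fix $m$. The contribution of a row $i\le m$ is a Riemann sum and tends to $\theta\int_{-\alpha_i/\theta}^0f$. The contribution of a column $j\le m$ tends to $\int_0^{\beta_j}f$. At most $m^2$ boxes have been counted twice, and they contribute $o(1)$.

Any other box has $i,j>m$ and $ij\le|\nu|$, so $i,j\le|\nu|/m$. The value of $f$ at such a box is $f(0)+O(1/m)$, uniformly in $n$. The number of these boxes is $n(\gamma_m+o(1))$, where $\gamma_m=\delta-\sum_{i\le m}(\alpha_i+\beta_i)$. Hence every limit point of $S_n$ lies within $O(1/m)$ of

$$
\gamma_mf(0)+\sum_{i\le m}\Bigl(\theta\int_{-\alpha_i/\theta}^0f+\int_0^{\beta_i}f\Bigr).
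$$

As $m\to\infty$, this expression tends to $\int f\,d\sigma$. $\square$

*Proof of Proposition 3.2.* Let $\tau$ be the image of $\sigma^-$ under $x\mapsto1-x$. Since $\bar w=1-w$, the exponent in (3.2) equals

$$
\int\frac{(\sigma^+-\tau)(dx)}{x-w}.
$$

It tends to $0$ as $w\to\infty$, so for large $|w|$ it is the principal logarithm of $\phi$. Its expansion in $1/w$ gives all moments of $\sigma^+-\tau$. By the Weierstrass approximation theorem, $\phi$ therefore determines this compactly supported signed measure.

The measure $\sigma^+$ is carried by $\{0\}\cup(-\infty,\beta_1^+)$, and $\tau$ is carried by $\{1\}\cup(1-\beta_1^-,\infty)$. These sets are disjoint because $\beta_1^++\beta_1^-\le1$. So $\sigma^+$ and $\tau$ are the positive and negative parts of $\sigma^+-\tau$, and $\phi$ determines both $\sigma^+$ and $\sigma^-$.

Finally, the atom of $\sigma^\pm$ is $\gamma^\pm$. Its density is $\#\{i:\beta_i^\pm>x\}$ for $x>0$ and $\theta\,\#\{i:\alpha_i^\pm>-\theta x\}$ for $x<0$. These counting functions determine the nonincreasing sequences $\beta^\pm$ and $\alpha^\pm$. $\square$

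## 4. Sufficiency of the Vershik–Kerov conditions

**Theorem 4.1.** *If $\lambda(n)$ is a VK sequence, then for every $k$*

$$
\Phi_{\lambda(n)}(z_1,\dots,z_k)\to\phi(z_1)\cdots\phi(z_k)\quad\text{uniformly on }\mathbb T^k.
$$

If $\mu\prec\lambda$, then by interlacing each column of $\mu^\pm$ either equals the corresponding column of $\lambda^\pm$ or is one box shorter. Let $d^\pm=|\lambda^\pm|-|\mu^\pm|$ be the number of boxes removed. The passage from one variable to several rests on the following bound, which is proved at the end of the section.

**Lemma 4.2.** *For every signature $\lambda$ of length $n\ge2$,*

$$
\bigl\langle(d^+)^2+(d^-)^2\bigr\rangle\le(1+2\theta n)\,m_2(\lambda).
$$

*Proof of Theorem 4.1.*

*Step 1: one variable.* Since $\sum_j(2j-1)c_j^\pm=\sum_i(\lambda_i^\pm)^2\le|\lambda^\pm|^2$, we have

$$
E(\lambda(n))\le\sum_\pm\bigl(|\lambda^\pm(n)|^2+\theta n|\lambda^\pm(n)|\bigr)=O(n^2).
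$$

By (2.7), $m_2(\lambda(n))=O(1)$, so the measures $M_{\lambda(n)}$ are tight. By Corollary 2.2 and Theorem 3.1, the equicontinuous functions $\Phi_{\lambda(n)}(z)$ converge to the continuous function $\phi$ on the dense set $\mathbb T_0$. Hence they converge to $\phi$ uniformly on $\mathbb T$. In particular, $|\phi|\le1$.

*Step 2: from $k$ to $k+1$ variables.* Assume that the assertion for $k$ variables holds for all VK sequences. For any signature $\nu$ of length at least $k$ put

$$
\varepsilon_k(\nu)=\max_{\mathbb T^k}\bigl|\Phi_\nu(z_1,\dots,z_k)-\phi(z_1)\cdots\phi(z_k)\bigr|\le2.
$$

Write $\lambda=\lambda(n)$. By (2.1),

$$
\Phi_\lambda(z_0,z_1,\dots,z_k)-\Phi_\lambda(z_0)\prod_{i=1}^k\phi(z_i)
=\Bigl\langle z_0^{|\lambda|-|\mu|}\Bigl(\Phi_\mu(z_1,\dots,z_k)-\prod_{i=1}^k\phi(z_i)\Bigr)\Bigr\rangle,
$$

and therefore

$$
\varepsilon_{k+1}(\lambda)\le\varepsilon_1(\lambda)+\langle\varepsilon_k(\mu)\rangle.
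$$

Call $\mu\prec\lambda$ *close* if $d^+,d^-\le n^{2/3}$. By Lemma 4.2, the bound $m_2(\lambda)=O(1)$, and Markov's inequality, the signatures that are not close have total weight $O(n^{-1/3})$. For large $n$, let $\mu(n-1)$ be a close signature with the largest value of $\varepsilon_k$. Then

$$
\varepsilon_{k+1}(\lambda(n))\le\varepsilon_1(\lambda(n))+\varepsilon_k(\mu(n-1))+O(n^{-1/3}).
$$

The diagrams $\mu^\pm(n-1)$ are obtained from $\lambda^\pm(n)$ by removing $o(n)$ boxes. So $\mu(n-1)$ is a VK sequence with the same parameters as $\lambda(n)$. By Step 1 and the induction hypothesis, the right-hand side tends to $0$. $\square$

*Proof of Lemma 4.2.* Compare $E(\lambda)$ with $E(\mu)$ column by column, bearing in mind that $\mu$ has length $n-1$. Suppose that column $j$ of $\lambda^\pm$ has length $c$.

- If it keeps its length, then $e_j^\pm$ decreases by $\theta c\ge0$.
- If it loses a box, then $e_j^\pm$ decreases by $2j-1+\theta(n-c)\ge2j-1$.

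A sum of $d$ distinct positive odd numbers is at least $d^2$. Hence

$$
(d^+)^2+(d^-)^2\le E(\lambda)-E(\mu). \tag{4.1}
$$

Put $m_2=m_2(\lambda)$. By (2.2) and (2.7),

$$
\langle m_2(\mu)\rangle=m_2,\qquad
\langle|\mu|^2\rangle=|\lambda|^2-\frac{2|\lambda|^2}n+m_2\le|\lambda|^2+m_2.
$$

Applying (2.7) to both $\lambda$ and $\mu$, we find

$$
E(\lambda)-\langle E(\mu)\rangle=\bigl(1+\theta(2n-1)\bigr)m_2+\theta\bigl(\langle|\mu|^2\rangle-|\lambda|^2\bigr)\le(1+2\theta n)\,m_2.
$$

It remains to average (4.1). $\square$

## 5. Necessity of the Vershik–Kerov conditions

**Theorem 5.1.** *If the functions $\Phi_{\lambda(n)}(z)$ converge pointwise on $\mathbb T$ to a function continuous at $z=1$, then $\lambda(n)$ is a VK sequence.*

*Proof.* By Lévy's continuity theorem, the measures $M_{\lambda(n)}$ are tight. We write $\lambda$ for $\lambda(n)$ and proceed in three steps.

*Step 1: $E(\lambda)=O(n^2)$.* By Corollary 2.2 and the equality $\Phi_\lambda(1)=1$, we can fix $z\in\mathbb T_0$ so near to $1$ that $|H_\lambda(z)|\ge\frac12$ for all large $n$. By (2.6) and the inequality $1-x\le e^{-x}$,

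$$
\frac14\le|H_\lambda(z)|^2\le\exp\Bigl(-\theta\sum_j\frac{e_j^++e_j^-}{|u_j|^2}\Bigr).
$$

Since $|u_j|=O(n+j)$, it follows that

$$
\sum_{j\le L}\frac{e_j^++e_j^-}{(n+j)^2}=O(1),\qquad L:=\max(\lambda_1^+,\lambda_1^-). \tag{5.1}
$$

For $j\le L$, one of $c_j^+,c_j^-$ is nonzero, so $e_j^++e_j^-\ge j$. Thus (5.1) gives $\sum_{n<j\le L}1/(4j)=O(1)$, that is, $L=O(n)$. All denominators in (5.1) are then $O(n^2)$, and so $E(\lambda)=O(n^2)$.

*Step 2: $|\lambda^\pm|=O(n)$.* By Step 1 and Lemma 2.3, the measures $M_\lambda$ have bounded variances. A tight family with bounded variances has bounded means, by Chebyshev's inequality. Hence

$$
|\lambda^+|-|\lambda^-|=n\,m_1(\lambda)=O(n).
$$

One of the two diagrams $\lambda^\pm$ has at most $n/2$ rows. For that diagram $e_j^\pm\ge\theta nc_j^\pm/2$ for all $j$, so it has at most $2E(\lambda)/(\theta n)=O(n)$ boxes. Therefore both diagrams have $O(n)$ boxes.

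*Step 3: existence of the limits.* By Step 2, all ratios in (1.1) are bounded. By a diagonal argument, every subsequence of $\lambda(n)$ contains a VK subsequence. By Theorem 4.1, the function $\phi$ of any VK subsequence is the limit of $\Phi_{\lambda(n)}(z)$. By Proposition 3.2, all VK subsequences therefore have the same $\alpha^\pm,\beta^\pm,\gamma^\pm$, and hence the same $\delta^\pm$. So each ratio in (1.1) has a single limit point and converges. $\square$

Theorems 4.1 and 5.1 together prove Theorem 1.1.
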